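\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}

\title[Finite weight representations of nilpotent groups]{Finite weight representations of finitely generated nilpotent groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beloshapka and Gorchinskiy, conjectured by Parshin, which identifies the monomial irreducible complex representations of a finitely generated nilpotent group with those of finite weight. The proof covers their version over an arbitrary field and names the inducing subgroup: one can take any subgroup that is maximal among those having a finite-dimensional irreducible subrepresentation of finite multiplicity.
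\end{abstract}

\maketitle

\section{Introduction}

A representation is called monomial if it is induced from a character of a subgroup. For a finite nilpotent group, all irreducible complex representations are of this kind~\cite[\S~8.5]{Serre}. For a finitely generated nilpotent group, this fails unless the group is abelian-by-finite~\cite{BS},~\cite{Seg}, so one looks for a criterion.

In the unitary setting, Brown~\cite{Brown} proposed the following one. A representation $V$ of $G$ has \emph{finite weight} if $0<\dim\Hom_H(\chi,V)<\infty$ for some character $\chi$ of some subgroup $H\subset G$. Parshin~\cite[\S~5.4(i)]{Par} conjectured that the same criterion works for representations with no topology, induction being taken with finite supports. Arnal and Parshin~\cite{AP} settled the case of nilpotency class two, and Beloshapka and Gorchinskiy~\cite{BG} the general case.

\medskip

\begin{itemize}
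\item[]{}
{\it {\sc Theorem A.} For an irreducible complex representation of a finitely generated nilpotent group, being monomial is equivalent to having finite weight.}
\end{itemize}

\medskip

They derived it from a statement over an arbitrary field. We prove that statement in the following form (see Theorem~\ref{thm:key}).

\medskip

\begin{itemize}
\item[]{}
{\it {\sc Theorem B.} Let $V$ be an irreducible representation, over any field, of a finitely generated nilpotent group $G$. Assume that $0<\dim\Hom_{H'}(W',V)<\infty$ for some finite-dimensional irreducible representation $W'$ of a subgroup $H'$. Then $V\simeq\ind_H^G(W)$ for some finite-dimensional irreducible representation $W$ of a subgroup $H\supset H'$.}
\end{itemize}

\medskip

The inclusion $H\supset H'$ is not asserted in~\cite{BG}; it comes for free from our argument.

\medskip

Let us recall how the known proofs go. The proof in~\cite{BG} changes the pair $(H',W')$ three times. First the pair is extended as far as possible while its multiplicity stays finite. Then it is restricted to a subgroup of finite index. Here finite multiplicity may be lost, and a substitute, called perfectness, has to be established. Finally, the pair is extended again among perfect pairs. The endomorphisms of the resulting induced representation are computed from Mackey's formula and from results of Malcev and Brown on isolators of subgroups and their normalizers. A partial converse to Schur's lemma then gives irreducibility. Narayanan and Singla~\cite{NS} found a somewhat shorter proof of Theorem~A, based on Kutzko's description of intertwining operators. It treats complex representations only, and it keeps the three stages, the results of Malcev and Brown, and the converse to Schur's lemma. In~\cite{NS2} they extended Theorem~A to supersolvable groups, which we do not consider.

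\medskip

In our proof the pair is changed once: \emph{we maximize the subgroup alone}, and require no compatibility between the old representation and the new one. This allows us to adjoin to $H$ any normalizing element some power of which preserves the isomorphism class of $W$ (Lemma~\ref{lem:max}). Consequently, a maximal $H$ contains all roots of its elements, and one can check directly, inside $V$, that the translates of $W$ form a direct sum (Proposition~\ref{prop:direct}). The second and third stages disappear, along with perfect pairs, Brown's result on normalizers, and the formulas for endomorphisms of induced representations.

This choice is the contribution of the present paper; the tools around it have earlier sources. Enlarging a pair of finite multiplicity is Brown's idea, and the case $n=1$ of Lemma~\ref{lem:max} corresponds to~\cite[Lemma~2.28(i)]{BG}. Lemma~\ref{lem:isol} is a form of Malcev's classical theorem on roots (cf.~\cite[Lemma~2.8]{Bau}). The use of supports in Proposition~\ref{prop:direct} goes back to Mackey~\cite{Mac} (cf.~\cite[Lemma~2.17]{BG} and~\cite[\S~2]{NS}), and Clifford's argument along a subnormal series is used in~\cite[\S~3.1]{BG}. None of these results is assumed: we rely only on the textbook facts in Subsection~\ref{subsect:not}.

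\medskip

Section~\ref{sect:prel} contains the notation and two lemmas. In Section~\ref{sect:irred} we show that a maximal pair generates an irreducible induced representation. In Section~\ref{sect:main} we deduce Theorems~A and~B and comment on the unitary case.

\section{Preliminaries}\label{sect:prel}

\subsection{Notation}\label{subsect:not}

Let $K$ be a field. For a group $G$, a \emph{$G$-module} is a representation of $G$ over $K$, of any dimension. For a subgroup $H\subset G$, we write $N_G(H)$ for its normalizer and put $H^g=gHg^{-1}$. For an $H$-module $W$, the (finitely) induced module is $\ind_H^G(W)=K[G]\otimes_{K[H]}W$.

If $W$ is an $H$-submodule of a $G$-module $V$, then $gW$ is an $H^g$-submodule that depends only on the coset $gH$. The natural map $\ind_H^G(W)\to V$ is an isomorphism exactly when
$$
V=\bigoplus_{g\in G/H}gW\,.
$$

Apart from Schur's lemma and the formal properties of induction, we use the following facts; for the first three see, e.g.,~\cite[Chapter~5]{Rob}.

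\begin{itemize}
\item[(a)]
In a finitely generated nilpotent group, every non-empty set of subgroups has a maximal element.
\item[(b)]
Starting from any subgroup of a nilpotent group $G$ and taking normalizers repeatedly, one reaches $G$ in finitely many steps.
\item[(c)]
Let $M=\gamma_1\supset\gamma_2\supset\ldots$ be the lower central series of a group $M$. Modulo $\gamma_{k+1}$, the iterated commutators $[x_1,\ldots,x_k]$, $x_i\in M$, generate $\gamma_k$ and are multiplicative in each $x_i$. (Here $[x_1]=x_1$.)
\item[(d)]
If a module is a sum of irreducible submodules $U_i$, then each of its non-zero submodules contains a copy of some $U_i$. If, moreover, the $U_i$ are pairwise non-isomorphic, then the sum is direct and each non-zero submodule contains some $U_i$ itself.
\end{itemize}

\subsection{A lemma from group theory}

A subgroup $H\subset G$ is \emph{isolated} if the conditions $g\in G$, $n\geqslant 1$, $g^n\in H$ imply $g\in H$.

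\begin{lemma}\label{lem:isol}
If $G$ is nilpotent and $N_G(H)/H$ is torsion-free, then $H$ is isolated.
\end{lemma}

\begin{proof}
Suppose that $g^n\in H$ and $g\notin H$. In the lower central series of $\langle H,g\rangle$, let $\gamma_k$ be the last term not contained in $H$. By~(c), some commutator $c=[x_1,\ldots,x_k]$ with all $x_i\in H\cup\{g\}$ lies outside $H$. It normalizes $H$, because $[\gamma_k,H]\subset\gamma_{k+1}\subset H$. By~(c) again,
$$
c^{\,n^k}\in[x_1^n,\ldots,x_k^n]\,\gamma_{k+1}\subset H\,.
$$
So $c$ gives a non-trivial torsion element of $N_G(H)/H$, a contradiction.
\end{proof}

\subsection{Finite pairs}

Let $V$ be a $G$-module.

\begin{definition}\label{def:pair}
\hspace{0cm}
\begin{itemize}
\item[(i)]
A \emph{finite pair} $(H,W)$ in $V$ consists of a subgroup $H\subset G$ and a finite-dimensional irreducible $H$-submodule $W\subset V$ with $\dim\Hom_H(W,V)<\infty$.
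\item[(ii)]
A finite pair $(H,W)$ is \emph{maximal} if there is no finite pair $(M,Z)$ in $V$ with $H\subsetneq M$.
\end{itemize}
\end{definition}

No relation between $W$ and $Z$ is imposed in~(ii). If $(H,W)$ is a maximal finite pair, then so is $(H^g,gW)$ for every $g\in G$.

\begin{lemma}\label{lem:max}
Let $(H,W)$ be a maximal finite pair and let $g\in N_G(H)$. If the $H$-modules $g^nW$ and $W$ are isomorphic for some $n\geqslant 1$, then $g\in H$.
\end{lemma}

\begin{proof}
Let $E$ be the sum of all $H$-submodules of $V$ isomorphic to $W$. It is the image of the evaluation map $W\otimes_K\Hom_H(W,V)\to V$, so it is finite-dimensional. Since $g^nW\simeq W$, we have $g^nE=E$. Hence the finite-dimensional space
$$
F=E+gE+\ldots+g^{n-1}E
$$
is stable under $M=\langle H,g\rangle$. Choose an irreducible $M$-submodule $Z\subset F$.

As an $H$-module, $F$ is a sum of copies of the irreducible modules $g^iW$. By~(d), $Z$ contains a copy of some $g^iW$. Applying $g^{-i}$, we find in $Z$ a copy $W_0$ of $W$. As $W_0$ generates the $M$-module $Z$, the restriction map
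$$
\Hom_M(Z,V)\longrightarrow\Hom_H(W_0,V)
$$
is injective. Thus $(M,Z)$ is a finite pair, and $M=H$ by maximality.
\end{proof}

\begin{remark}
The order on pairs in~\cite[Definition~2.24]{BG} requires $Z|_H$ to be a sum of copies of $W$. For that order, the lemma fails when $n>1$. For example, take the two-dimensional irreducible complex representation of the dihedral group of order~$8$. The cyclic subgroup of order~$4$, with one of its eigenlines, is then a maximal pair, although this subgroup has index two.
\end{remark}

\section{Irreducibility of representations induced from maximal pairs}\label{sect:irred}

\begin{proposition}\label{prop:direct}
Let $G$ be a nilpotent group and $(H,W)$ a maximal finite pair in a $G$-module $V$. Then the sum $\sum_{g\in G/H}gW$ is direct and is an irreducible $G$-module.
\end{proposition}

\begin{proof}
{\it Step 1. The subgroup $H$ is isolated.}

If $g\in N_G(H)$ and $g^n\in H$ with $n\geqslant 1$, then $g^nW=W$, so $g\in H$ by Lemma~\ref{lem:max}. Now apply Lemma~\ref{lem:isol}.

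\medskip

{\it Step 2. Let $L\supset H$ be a subgroup such that the sum $U=\sum_{l\in L/H}lW$ is direct. If $g\in N_G(L)$ and there is an isomorphism of $L$-modules $\varphi\colon gU\to U$, then $g\in L$.}

Since $H^g\subset L$, the space $Y=\varphi(gW)$ is a non-zero finite-dimensional $H^g$-submodule of $U$. Therefore its support
$$
X=\{\,lH\in L/H \mid \text{the projection of $Y$ to $lW$ is non-zero}\,\}
$$
is non-empty, finite, and stable under $H^g$. Fix a point $lH\in X$; its stabilizer in $L$ is $H^l$. As the $H^g$-orbit of this point is finite, each element of $H^g$ has a positive power in $H^l$. By Step~1, the subgroup $H^l$ is isolated, so $H^g\subset H^l$. Maximality of the pair $(H^g,gW)$ gives $H^g=H^l$, that is, $t=l^{-1}g$ normalizes $H$.

The composition of $\varphi$ with the projection $U\to lW$ now gives a non-zero morphism $gW\to lW$ of irreducible $H^l$-modules, hence an isomorphism. Translating by $l^{-1}$, we get $tW\simeq W$ as $H$-modules. By Lemma~\ref{lem:max}, $t\in H$, so $g=lt\in L$.

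\medskip

{\it Step 3. For every term $L$ of the sequence $H\subset N_G(H)\subset N_G(N_G(H))\subset\ldots$, the sum $U=\sum_{l\in L/H}lW$ is direct and is an irreducible $L$-module.}

This is clear for $L=H$. Assume it for $L$ and put $N=N_G(L)$. The $L$-modules $gU$, $g\in N/L$, are irreducible. They are pairwise non-isomorphic by Step~2, since $g_1U\simeq g_2U$ implies $g_2^{-1}g_1U\simeq U$. By~(d), their sum is direct:
$$
\sum_{g\in N/L}gU=\bigoplus_{g\in N/L}gU=\bigoplus_{g\in N/H}gW\,.
$$
By~(d) again, a non-zero $N$-submodule of this sum contains one of the $gU$, and hence all of them. So the claim holds for $N$. By~(b), the sequence reaches $G$, and the proposition follows.
\end{proof}

\section{Main results}\label{sect:main}

\subsection{Representations over an arbitrary field}

\begin{theorem}\label{thm:key}
Let $G$ be a finitely generated nilpotent group, $V$ an irreducible $G$-module, and $(H',W')$ a finite pair in $V$. Then there is a maximal finite pair $(H,W)$ with $H\supset H'$. For every maximal finite pair $(H,W)$, one has $V\simeq\ind_H^G(W)$.
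\end{theorem}

\begin{proof}
For the first claim, apply~(a) to the set of subgroups that contain $H'$ and occur in finite pairs. For the second, the non-zero submodule $\sum_{g\in G/H}gW$ equals $V$, and the sum is direct by Proposition~\ref{prop:direct}.
\end{proof}

This proves Theorem~B, because a non-zero morphism from the irreducible $H'$-module $W'$ to $V$ identifies $(H',W')$ with a finite pair in $V$.

\subsection{Monomial representations}

What remains for Theorem~A is classical, and is needed in~\cite{BG} as well: Blichfeldt's argument for finite-dimensional modules (cf.~\cite[\S~8.5]{Serre}, \cite[Lemma~1]{Brown}) and Dixmier's argument for Schur's lemma in countable dimension. We include both.

\begin{proposition}\label{prop:fin}
If $K$ is algebraically closed, then every finite-dimensional irreducible module $W$ over a nilpotent group $H$ is monomial.
\end{proposition}

\begin{proof}
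We use induction on $\dim W$ and replace $H$ by its image in $\GL(W)$. By Schur's lemma, the center of $H$ consists of scalars. If $H$ is abelian, then $\dim W=1$. Otherwise, take a non-central element $a$ of the second center of $H$. Every conjugate of $a$ is a scalar multiple of $a$, so $H$ permutes the eigenspaces of $a$. Let $W_1$ be one of them and $H_1$ its stabilizer. The translates of $W_1$ span $W$ and are eigenspaces, so $W\simeq\ind_{H_1}^H(W_1)$. The $H_1$-module $W_1$ is irreducible because $W$ is, and $\dim W_1<\dim W$ because $a$ is not a scalar. Hence $W_1$ is monomial, and so is $W$ by transitivity of induction.
\end{proof}

The next statement contains Theorem~A.

\begin{theorem}\label{thm:main}
Let $V$ be an irreducible module over a finitely generated nilpotent group $G$, and let $K$ be algebraically closed.
\begin{itemize}
\item[(i)]
If $V$ has finite weight, then it is monomial.
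\item[(ii)]
If $V$ is monomial and $K$ is uncountable, then $V$ has finite weight.
\end{itemize}
\end{theorem}

\begin{proof}
Item~(i) follows from Theorem~\ref{thm:key}, Proposition~\ref{prop:fin}, and transitivity of induction.

For~(ii), let $V=\ind_H^G(\chi)$. Then $\Hom_H(\chi,V)\simeq\End_G(V)$, so it suffices to show that the division algebra $\End_G(V)$ equals $K$. Evaluation at a non-zero vector embeds it in $V$, whose dimension is at most countable. An element $\psi\in\End_G(V)$ outside $K$ would be transcendental over $K$. The uncountably many elements $(\psi-\lambda)^{-1}$, $\lambda\in K$, would then be linearly independent, which is impossible.
\end{proof}

\begin{remark}
According to~\cite[Remark~2.30]{BG}, Brown's proof for unitary representations rests on an incorrect lemma. The argument above also shows that an irreducible unitary representation $V$ of finite weight of a finitely generated nilpotent group is unitarily induced from a character. Choose a maximal finite pair $(H,W)$ in the underlying $G$-module, and read the proof of Proposition~\ref{prop:direct} with orthogonal Hilbert sums, closed submodules, and unitary isomorphisms. Step~1 is unchanged. In Step~2, the set $X$ may be infinite, but its $H^g$-orbits are finite, which is all that is used. Indeed, the squared Hilbert--Schmidt norm of the projection $Y\to lW$ is a positive $H^g$-invariant function on $X$ with sum $\dim Y$. In Step~3, pairwise inequivalent irreducible unitary subrepresentations are orthogonal, and each non-zero closed submodule of their Hilbert sum contains one of them. Thus $V$ is the Hilbert sum of the spaces $gW$. Finally, the eigenspaces in Proposition~\ref{prop:fin} are orthogonal, since $a$ is unitary.
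\end{remark}

\end{document}
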